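\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=0.95in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Counting rectangles in $F_p^2$ one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that a set $A\subset F_p^2$ with $|A|\le p^{3/2}$ determines at most $48|A|^{7/3}$ rectangles. This contains Lewko's bound $O_\epsilon(|A|^{\frac{99}{41}+\epsilon})$ for $|A|\le p^{\frac{26}{21}}$, and it implies his restriction estimate for the paraboloid in $F_p^3$. The rectangle bound needs only a dimension count and the fact that a nonzero polynomial in one variable has no more roots than its degree.
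\end{abstract}

\section{Introduction}

Let $F$ be the field with $p$ elements, where $p$ is prime. Three points $(x_0,x_1,x_2)$ of $F^2$ form a \emph{corner} if they are not collinear and
$$(x_1-x_0)\cdot(x_2-x_1)=0.$$
A \emph{rectangle} is an ordered quadruple of points in which any three cyclically consecutive points form a corner. We write $\square(A)$ for the number of rectangles with all four vertices in $A\subseteq F^2$.

\begin{question}
How large can $\square(A)$ be in terms of $|A|$?
\end{question}

In the real plane Pach and Sharir \cite{PS} obtained $O(|A|^2\log|A|)$ from the Szemer\'edi--Trotter theorem. In $F^2$ the whole plane has about $|A|^{5/2}$ rectangles, so a smaller exponent requires a restriction on the size of $A$. Rudnev and Shkredov \cite{RS} reached the exponent $\frac{17}{7}$ using the incidence theorem of Stevens and de Zeeuw \cite{Sd}, which depends on Rudnev's point-plane theorem \cite{Rudnev}. By combining these tools with a decomposition of $A$ into grids, Lewko \cite{LewkoRect} proved the following.

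\begin{theorem}[Lewko]\label{thm:old}
If $A\subset F^2$ and $|A|\le p^{\frac{26}{21}}$, then $\square(A)=O_\epsilon(|A|^{\frac{99}{41}+\epsilon})$.
\end{theorem}

The simplest route to Theorem \ref{thm:old} that we know of in the literature passes through the sharp Szemer\'edi--Trotter theorem in $F^2$, proved in 2026 by Lewko \cite{LewkoST} and independently by Miao and Xie \cite{MX}. Both papers interpolate a polynomial in three variables, factor it, set aside its degenerate factors, and bound the intersections of the remaining part with its derivative over a rational function field. The last step is a B\'ezout-type multiplicity lemma in \cite{LewkoST} and a resultant computation in \cite{MX}. The Pach--Sharir summation over rich lines then gives $\square(A)=O(|A|^2\log(2|A|)+|A|^3/p)$, which those papers state when $-1$ is not a square.

Our purpose is to give a simpler proof of Theorem \ref{thm:old}, in the following stronger form.

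\begin{theorem}\label{thm:main}
For every prime $p$ and every $A\subseteq F^2$,
$$\square(A)\le 48\max\left(|A|^{7/3},\,|A|^3/p\right).$$
In particular $\square(A)\le 48|A|^{7/3}$ when $|A|\le p^{3/2}$.
\end{theorem}

This contains Theorem \ref{thm:old}, since $\frac73<\frac{99}{41}$ and $\frac32>\frac{26}{21}$. The point of the proof is that we need only \emph{one} point of $A$ that lies on few rich lines, because we can delete that point and repeat. If the interpolating polynomial has minimal degree, then one of its derivatives survives at some point of $A$. At that point the slopes of the rich lines, with at most two exceptions, are multiple roots of a single polynomial in one variable. As a result there is no factorization in several variables, no function field, no B\'ezout theorem or resultant, and no dyadic decomposition. The exponent $\frac73$ is not the best known, but the same proposition also gives the sharp incidence theorem in a few lines (Remark \ref{rem:ST}).

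Several ingredients are borrowed. Interpolation with an extra slope variable comes from \cite{LewkoST} and \cite{MX}, and the degree count leading to \eqref{eq:contact} is the point-line dual of the one in \cite{LewkoST}. Taking a polynomial of minimal degree and deleting one object at a time is the scheme of the proofs of the joints theorem by Kaplan, Sharir and Shustin \cite{KSS} and Quilodr\'an \cite{Q}. Lemma \ref{lem:W} is a classical Wronskian argument, familiar from the Mason--Stothers theorem and from \cite{GK}. Minimal degrees and Wronskians also appear in the work of Pham, Shen, Tran and Xue \cite{PSTX} on lines in three dimensions, which takes the planar incidence theorem as an input. That the fourth vertex of a rectangle is worth using was observed in \cite{LewkoRect}. What we believe to be new is the proof of Proposition \ref{prop:point} and its direct use in counting rectangles.

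The application in \cite{LewkoRect} was to the restriction problem of Mockenhaupt and Tao \cite{MT}, where it gave the estimate below for $r>\frac{188}{53}=3.547\ldots$. We include the deduction so that this result is also covered.

\begin{theorem}\label{thm:rest}
Suppose that $-1$ is not a square in $F$. Let $P=\{(y,y\cdot y):y\in F^2\}$, and for $f:P\to\mathbb C$ put $(fd\sigma)^\vee(x)=p^{-2}\sum_{\xi\in P}f(\xi)e(x\cdot\xi)$. Then for every $r>\frac72$,
$$\|(fd\sigma)^\vee\|_{L^r(F^3)}\lesssim_r\|f\|_{L^2(P,d\sigma)}.$$
\end{theorem}

The best known range is $r>\frac{10}{3}$ \cite{LewkoST,MX}.

\section{Notation}

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and a subscript lists any parameters on which $C$ may depend. Partial derivatives $Q_x,Q_y$ of a polynomial are formal. For $q=(q_1,q_2)\in F^2$ and $Q\in F[x,y,z]$, we write $Q(q,z)$ for $Q(q_1,q_2,z)\in F[z]$. Equations between polynomials are always meant coefficient by coefficient. We fix a nontrivial additive character $e$ of $F$. Norms on $F^3$ use counting measure, and $d\sigma$ is the uniform probability measure on $P$.

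\section{An incidence estimate at one point}

We begin with a fact about polynomials in one variable.

\begin{lemma}\label{lem:W}
Let $k,t$ be positive integers with $t\le p$. Let $f,g\in F[z]$ have degree less than $t$, with $f\ne0$. Then at most $2t/k+1$ elements $a\in F$ satisfy
$$(z-a)^{k+1}\mid g+af.$$
\end{lemma}

\begin{proof}
Choose $c\in F$ so that $h=g-cf$ has no term of degree $\deg f$. If $h=0$, then $g+af=(a+c)f$. So every such $a$ other than $-c$ is a root of $f$ of multiplicity greater than $k$, and there are at most $t/k$ of these.

If $h\neq0$, then $\deg h$ and $\deg f$ are distinct and less than $p$. The polynomial $W=fh'-f'h$ is therefore nonzero: its coefficient of $z^{\deg f+\deg h-1}$ is $\deg h-\deg f$ times the leading coefficients of $f$ and $h$. For every $a$ we also have $W=f\,(g+af)'-f'\,(g+af)$. Hence each $a$ as in the statement is a root of $W$ of multiplicity at least $k$, while $\deg W<2t$.
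\end{proof}

\begin{proposition}\label{prop:point}
Let $k,t$ be positive integers with $t\le p$, and let $A\subseteq F^2$ be nonempty with $2|A|\le kt$. Call a line \emph{rich} if it contains at least $2k$ points of $A$. Then some point of $A$ lies on at most $2t/k+2$ rich lines.
\end{proposition}

\begin{proof}
Let $V\subset F[x,y,z]$ be the span of the polynomials
\begin{equation}\label{eq:basis}
x^i z^j (y-xz)^m,\qquad i,j,m\ge0,\quad i<k,\quad j+m<t.
\end{equation}
The substitution $y\mapsto y+xz$ turns these into distinct monomials, so $\dim V=kt(t+1)/2>t|A|$. Elements of $V$ have degree less than $t$ in $z$, so for each point $q$ the equation $Q(q,z)=0$ amounts to $t$ linear conditions on $Q\in V$. Thus there is a nonzero $Q\in V$ with
\begin{equation}\label{eq:vanish}
Q(q,z)=0\qquad\text{for all }q\in A.
\end{equation}
Choose such a $Q$ of least degree in $y$.

Suppose first that $Q$ does not involve $y$. Then $Q=Q(x,xz,z)$ has degree less than $k$ in $x$. By \eqref{eq:vanish}, the points of $A$ have fewer than $k$ different first coordinates. Only vertical lines can then be rich, and any point of $A$ will do.

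Otherwise $0<\deg_yQ<p$, so $Q_y\ne0$. Also $Q_y\in V$, by \eqref{eq:basis}. By minimality $Q_y$ fails \eqref{eq:vanish}, so we may fix $q\in A$ with $Q_y(q,z)\neq0$. Put
$$f(z)=Q_y(q,z),\qquad g(z)=Q_x(q,z).$$
Both have degree less than $t$.

Let $y=ax+b$ be a rich line through $q$, and expand
$$Q(x,ax+b,z)=\sum_{s\ge0}c_s(x)(z-a)^s.$$
On this line $y-xz=b-x(z-a)$. So in \eqref{eq:basis} each factor of $x$ beyond $x^i$ comes with a factor of $z-a$, and $\deg c_s<k+s$. By \eqref{eq:vanish}, each $c_s$ vanishes at the first coordinates of the points of $A$ on the line, which gives at least $2k$ distinct roots. Hence $c_s=0$ for $s\le k$, that is,
\begin{equation}\label{eq:contact}
(z-a)^{k+1}\mid Q(x,ax+b,z).
\end{equation}
Differentiating in $x$ and setting $x=q_1$ gives $(z-a)^{k+1}\mid g+af$. By Lemma \ref{lem:W} this holds for at most $2t/k+1$ slopes $a$. The vertical line through $q$ adds at most one more rich line.
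\end{proof}

\section{Counting rectangles}

We now prove Theorem \ref{thm:main}. In a rectangle, consecutive edge vectors are orthogonal and linearly independent. Opposite edge vectors are parallel, being orthogonal to the same nonzero vector. As the four edge vectors sum to zero, a rectangle $(q,u,v,w)$ satisfies
\begin{equation}\label{eq:par}
v-q=(w-q)+(u-q).
\end{equation}

Let $n=|A|\ge1$, and set
$$k=\left\lceil 2\max(n^{1/3},n/p)\right\rceil,\qquad t=\lceil 2n/k\rceil.$$
Then $t\le p$ and $2n\le kt$. Moreover $t\le2n^{2/3}$, so $2t/k+2\le 2n^{1/3}+2\le2k$. By Proposition \ref{prop:point}, some $q\in A$ lies on at most $2k$ rich lines. We count the rectangles $(q,u,v,w)$ in $A$ according to the line $\ell$ through $q$ and $w$.

\begin{enumerate}
\item \emph{$\ell$ is not rich.} There are at most $n$ choices of $u$. This fixes $\ell$, the line through $q$ orthogonal to $u-q$. There are then fewer than $2k$ choices of $w\in A\cap\ell$, and \eqref{eq:par} gives $v$.
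\item \emph{$\ell$ is rich.} There are at most $2k$ choices of $\ell$ and at most $n$ choices of $v$. These fix $u$ and $w$, because \eqref{eq:par} decomposes $v-q$ along two independent directions, that of $\ell$ and the one orthogonal to it.
\end{enumerate}

So at most $4kn$ rectangles have $q$ as their first vertex, and by cyclic symmetry at most $16kn$ have $q$ as a vertex. Delete $q$ and repeat. The same $k$ and $t$ serve for every nonempty subset of $A$, with richness measured in that subset. After $n$ deletions we obtain
$$\square(A)\le16kn^2\le48\max(n^{7/3},n^3/p).$$
This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:old}. \qed

\begin{remark}\label{rem:ST}
The following is not used elsewhere. Let $L$ be a nonempty set of lines, take any integer $k\ge 2n/p$, and put $t=\lceil2n/k\rceil$. Delete the points of $A$ one at a time using Proposition \ref{prop:point}. A line with $N\ge2k$ points of $A$ is still rich when each of its first $N-2k+1$ points is deleted. Hence the number of incidences between $A$ and $L$ is at most
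$$2k|L|+n(2t/k+2)\le 2k|L|+4n^2/k^2+4n.$$
With $k=\lceil\max(2n/p,\,n^{2/3}|L|^{-1/3})\rceil$ this is $\lesssim (n|L|)^{2/3}+n+|L|+n|L|/p$, which is the incidence theorem of \cite{LewkoST,MX} up to the constant.
\end{remark}

\section{The $3$-d restriction estimate}

In this section we deduce Theorem \ref{thm:rest} by the standard slicing argument of \cite{MT}, as used in \cite{RS,LewkoRect}. Since $-1$ is not a square, $p$ is odd and $y\cdot y\ne0$ for all nonzero $y\in F^2$.

For $S\subseteq F^2$ let $\Lambda(S)$ be the number of $(a,b,c,d)\in S^4$ with $a+c=b+d$ and $a\cdot a+c\cdot c=b\cdot b+d\cdot d$. Given the first equation, the second is equivalent to $(b-a)\cdot(d-a)=0$. Nonzero orthogonal vectors are independent here, so each solution with $b\ne a$ and $d\ne a$ is a rectangle. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:energy}
\Lambda(S)\le\square(S)+2|S|^2\lesssim|S|^{7/3}+|S|^3/p.
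\end{equation}

For $g:F^3\to\mathbb C$ put $\widehat g(\xi)=\sum_xg(x)e(-x\cdot\xi)$. We claim that if $|g|\le1$ and the support of $g$ has $M$ points, then
\begin{equation}\label{eq:level}
\|\widehat g\|_{L^2(P,d\sigma)}\lesssim M^{5/7}.
\end{equation}
Completing the square shows that $(d\sigma)^\vee=\delta_0+K$, where for $x\in F^2$ we have $K(x,0)=0$ and
$$K(x,h)=p^{-2}\gamma(h)^2\,e\left(-\frac{x\cdot x}{4h}\right)\qquad(h\ne0).$$
Here $\gamma(h)=\sum_{s\in F}e(hs^2)$ is a Gauss sum, of modulus $p^{1/2}$. Thus $|K|\le1/p$, and H\"older's inequality gives
\begin{equation}\label{eq:TT}
\|\widehat g\|_{L^2(P,d\sigma)}^2=\langle g*(d\sigma)^\vee,g\rangle\le M+\min\left(M^2/p,\ M^{3/4}\|g*K\|_{L^4}\right).
\end{equation}
If $M\le p^{7/4}$, then $M^2/p\le M^{10/7}$ and \eqref{eq:level} follows.

Now let $M>p^{7/4}$. For $z\in F$ let $g_z$ equal $g$ on the plane $F^2\times\{z\}$ and vanish elsewhere, and let $G_z=\{y\in F^2:g(y,z)\ne0\}$. Then $g_z*K$ vanishes on that plane, and for $h\neq0$,
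$$|g_z*K(x,z+h)|=\frac1p\left|\sum_{y\in G_z}g(y,z)\,e\left(\frac{x}{2h}\cdot y-\frac{1}{4h}\,y\cdot y\right)\right|.$$
The map $(x,h)\mapsto(\frac{x}{2h},-\frac1{4h})$ is injective, so orthogonality of characters gives $\|g_z*K\|_{L^4}^4\le p^{-1}\Lambda(G_z)$. By \eqref{eq:energy} and H\"older's inequality in $z$,
$$\|g*K\|_{L^4}\lesssim p^{-1/4}\sum_{z\in F}\left(|G_z|^{7/12}+p^{-1/4}|G_z|^{3/4}\right)\le p^{1/6}M^{7/12}+p^{-1/4}M^{3/4}.$$
Since $M^{1/3}\le p\le M^{4/7}$, we get $M^{3/4}\|g*K\|_{L^4}\lesssim M^{10/7}+M^{17/12}\lesssim M^{10/7}$. Together with \eqref{eq:TT} this proves \eqref{eq:level}.

Finally let $s<\frac75$ be the exponent dual to $r$, and suppose $\|g\|_{L^s}=1$. For $i\ge0$, the set where $2^{-i-1}<|g|\le2^{-i}$ has at most $2^{(i+1)s}$ points. Applying \eqref{eq:level} on each of these sets gives
$$\|\widehat g\|_{L^2(P,d\sigma)}\lesssim\sum_{i\ge0}2^{-i}\,2^{5(i+1)s/7}\lesssim_s1.$$
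Theorem \ref{thm:rest} follows by duality. \qed

\end{document}
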